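\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega^{\eps}}
\newcommand{\Qe}{Q^{\eps}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The sharp rate in Signorini homogenization]{The sharp rate of homogenization for degenerate parabolic Signorini problems}
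\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35K59, 35K65, 35K86}
\keywords{Periodic homogenization; Convergence rates; Signorini boundary conditions; Degenerate parabolic equations; Boundary layers}

\begin{abstract}
We determine the rate of periodic homogenization for a quasilinear parabolic equation with a Signorini condition on the exterior boundary. The medium may be perforated, its storage may vanish, its diffusion weights need not be bounded below, and the holes may carry an unscaled oscillating flux. If the effective flux has a H\"older derivative, and the effective solution has a H\"older gradient and a bounded time derivative, the $L^2$ error is $O(\eps|\log\eps|)$. No better rate holds in general, even in $L^1$ and even for a smooth linear laminate with smooth data in a smooth domain. Without the constraint the logarithm disappears, and we obtain the optimal rate $O(\eps)$ for nonlinear Neumann problems in bounded domains. The proof uses an induction on scales for local averages of the solution. It needs no pointwise bound on correctors.
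\end{abstract}

\maketitle

\section{Introduction}

A homogenized model of a porous material is useful to the extent that one knows its distance from the microscopic model. For linear diffusion with Dirichlet or Neumann conditions this distance is of the order of the period $\eps$. Seepage faces and semipermeable walls obey a Signorini condition instead. Such a wall reacts to the peaks of the microscopic state, and the duality argument behind the linear estimate does not apply. If moreover the flux is nonlinear, the storage vanishes in part of the cell and the mobilities degenerate, the usual pointwise estimates are also unavailable. This paper finds the exact order of the error for the model of Douanla, Kenne Bogning and Tetsadjio \cite{DKT}, which has all these features.

\subsection{The model}

Fix $N\ge2$ and $T>0$, and let $Y=(0,1)^N$, $Z=(0,1)$. The domain $\Om\subset\R^N$ is bounded, connected and of class $C^2$. The components of $\partial\Om$ are divided into two sets $\Gamma_1$ and $\Gamma_2$, either of which may be empty. The hole $T_0\Subset Y$ is a Lipschitz open set, possibly empty, with boundary $S$, and $Y^*=Y\setminus\overline{T_0}$ is connected. We obtain $\Oe$ by removing $\eps(k+\overline{T_0})$ from every cell $\eps(k+\overline Y)\subset\Om$, $k\in\mathbb Z^N$, and we call $G_\eps$ the union of the perforated cells. Put $Q=\Om\times(0,T)$ and $\Qe=\Oe\times(0,T)$. A superscript $\eps$ on a periodic function means evaluation at $(y,\tau)=(x/\eps,t/\eps^2)$. With $\rho=\mathbf 1_{\Oe}b^\eps$ and $\nu$ the outward normal, the problem is
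\begin{equation}\label{micro}
\left\{\begin{aligned}
&\partial_t(\rho u_\eps)-\Div A^\eps(u_\eps,Du_\eps)+A_0^\eps(u_\eps)=f&&\text{in }\Qe,\\
&u_\eps\le\varphi,\quad \nu\cdot A^\eps\le0,\quad (u_\eps-\varphi)\,\nu\cdot A^\eps=0&&\text{on }\Gamma_1,\\
&u_\eps=0\ \text{ on }\Gamma_2,\qquad \nu\cdot A^\eps=g^\eps&&\text{on }\partial\Oe\setminus\partial\Om,\\
&\rho u_\eps(0)=\rho u^{\rm in}.
\end{aligned}\right.
\end{equation}
The choice $\Gamma_2=\emptyset$, $\varphi\equiv+\infty$ is allowed and is called the \emph{Neumann case}. The effective equation is
\begin{equation}\label{macro}
\bar b\,\partial_tu_0-\Div\bar A(u_0,Du_0)+\bar A_0(u_0)=|Y^*|f\ \text{ in }Q,\qquad u_0(0)=u^{\rm in},
\end{equation}
with the same conditions on $\Gamma_1$ and $\Gamma_2$, written for $\bar A$.

\subsection{Related work}

For $u^{\rm in}=0$, the convergence of \eqref{micro} to \eqref{macro} is the main result of \cite{DKT}. It is proved by compactness and comes with no rate.

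For linear uniformly elliptic operators with Dirichlet or Neumann conditions, the $L^2$ error is $O(\eps)$; see Griso \cite{Griso}, Suslina \cite{Suslina} and, for parabolic systems, Geng and Shen \cite{GS}. For H\"older coefficients, Kenig, Lin and Shen \cite{KLS} bound the deviation of the Neumann correctors from affine functions by $C\eps|\log\eps|$. That logarithm has the same origin as ours, but in linear problems it does not affect the $L^2$ error.

For monotone elliptic operators, Fischer and Neukamm \cite{FN} obtain optimal rates in the whole space. In perforated media, Wang, Xu and Zhao \cite{WXZ} obtain $O(\eps)$ in the whole space and $O(\eps^{1/2})$ in bounded domains. They note that the maximum principle should recover $O(\eps)$ for Dirichlet data, and ask for another way to treat the boundary layer. The maximum principle argument does not extend to Neumann data.

For contact conditions on the exterior boundary, the closest estimate we know is the rate $O(\eps^{1/2})$ of Ye and Cui \cite{YC}, for linear uniformly elliptic equations. The interior obstacle problem is treated by Aleksanyan and Kuusi \cite{AlK}.

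\subsection{Standing hypotheses}\label{sec:hyp}

All coefficients are measurable and periodic in $(y,\tau)$. The hypotheses on the two degeneracies are those of \cite{DKT}:
\begin{gather}
w_i\in L^\infty(Y),\quad w_i>0,\quad w_i^{-s}\in L^1(Y)\quad(1\le i\le N)\quad\text{for some }s>N/2,\tag{$H_1$}\\
b\in L^\infty(Y),\qquad b\ge0,\qquad \bar b=\textstyle\int_{Y^*}b>0.\tag{$H_2$}
\end{gather}
Write $|\xi|_w^2=\sum w_i\xi_i^2$ and $|\xi|_*^2=\sum w_i^{-1}\xi_i^2$. Uniformly in $(y,\tau)$, we assume
\begin{equation}\tag{$H_3$}
\begin{gathered}
(A(u,\xi)-A(u,\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|_w^2,\qquad |A(0,0)|_*+|A_0(0)|\le C,\\
|A(u,\xi)-A(u',\xi')|_*\le C(|u-u'|+|\xi-\xi'|_w),\qquad |A_0(u)-A_0(u')|\le C|u-u'|.
\end{gathered}
\end{equation}
The surface datum has a bounded lifting $F(y,\tau)$:
\begin{equation}\tag{$H_4$}
|F|_*\le C,\qquad \langle g(\tau),\phi\rangle_S=\int_{Y^*}F(\cdot,\tau)\cdot D\phi\quad\forall\,\phi\in C^\infty(\overline{Y^*}).
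\end{equation}
By the $W^{1,1}$ trace inequality and the Hahn--Banach theorem, this holds for bounded $g$ of zero mean on $S$ if the weights are bounded below on a connected Lipschitz subdomain of $Y^*$ whose boundary contains $S$. Further,
\begin{equation}\tag{$H_5$}
f\text{ and, outside the Neumann case, }\varphi\text{ are Lipschitz in }(x,t).
\end{equation}

As in \cite[Lemma~4.2]{DKT}, the surface flux is absorbed into $a^\eps=A^\eps-\mathbf 1_{G_\eps}F^\eps$. Let $V_\eps$ be the completion of $C^\infty(\overline{\Oe})$ for the norm $(\int_{\Oe}v^2+|Dv|_w^2)^{1/2}$. Let $\mathcal K_\eps$ consist of the $v\in L^2(0,T;V_\eps)$ with $v\le\varphi$ on $\Gamma_1$ and $v=0$ on $\Gamma_2$. A \emph{solution} of \eqref{micro} is a function $u_\eps\in\mathcal K_\eps$ such that
\begin{equation}\label{VI}
\int_{\Qe}\bigl(\rho\,\partial_t\hat u+A_0^\eps(u_\eps)-f\bigr)(\hat u-u_\eps)+a^\eps(u_\eps,Du_\eps)\cdot D(\hat u-u_\eps)\ge0
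\end{equation}
for all $\hat u\in\mathcal K_\eps$ with $\partial_t\hat u\in L^2(\Qe)$ and $\hat u(0)=u^{\rm in}$. The solutions constructed in \cite[Theorem~3.5]{DKT} have this property, as one sees by regularizing $\hat u$ with \cite[Lemma~3.3]{DKT}.

For $(u,\xi)\in\R\times\R^N$, let $\pi(u,\xi)$ be the periodic solution of
\[
\partial_\tau(b\pi)=\Div_y\bigl(A(u,\xi+D\pi)-F\bigr)\quad\text{in }Y^*\times Z,\qquad \textstyle\int_{Y^*}b\pi=0,
\]
with the natural condition on $S$. It is given by \cite[Proposition~6.4(a)]{DKT}, applied with $u$ frozen. Put
\[
\bar A(u,\xi)=\int_{Y^*\times Z}\bigl(A(u,\xi+D\pi)-F\bigr),\qquad \bar A_0(u)=\int_{Y^*\times Z}A_0(u).
\]
In the notation of \cite{DKT}, $\bar A=A^{\rm hom}-m_g$. The last two hypotheses concern only the limit. For some $\alpha,\beta\in(0,1)$,
\begin{gather}
D_\xi\bar A\text{ exists and is locally $\beta$-H\"older in }(u,\xi),\tag{$H_6$}\\
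u_0\text{ solves \eqref{macro}},\qquad u_0\in L^\infty(0,T;C^{1,\alpha}(\overline\Om)),\qquad\partial_tu_0\in L^\infty(Q).\tag{$H_7$}
\end{gather}

Hypothesis $(H_6)$ is automatic if $A$ is affine in $\xi$; nonlinear cases are given in Remark~\ref{rem:H6}. Hypothesis $(H_7)$ describes the natural class for the Signorini problem, whose solutions are in general no better than $C^{1,1/2}$ in space. See \cite{AU,PZ} for linear parabolic equations and \cite{DS} for stationary quasilinear ones. We assume this regularity and do not prove it. It forces $u^{\rm in}$ to satisfy the effective boundary conditions. It would generally fail at a junction of $\Gamma_1$ and $\Gamma_2$, which is why junctions are excluded. Thus we ask for more regular data than \cite{DKT}, but we keep both degeneracies and need no joint monotonicity in $(u,\xi)$.

\subsection{Main results and new ingredients}

\begin{maintheorem}\label{A}
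Assume $(H_1)$--$(H_7)$. There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, every solution of \eqref{micro} satisfies
\[
\|u_\eps-u_0\|_{L^2(\Qe)}+\esup_{0<t<T}\|\rho^{1/2}(u_\eps-u_0)(t)\|_{L^2(\Oe)}\le C\eps|\log\eps|.
\]
If $A$ and $A_0$ do not depend on $u$, the estimate holds in each cell, up to the boundary:
\[
\esup_{0<t<T}\ \sup_{x\in\R^N}\Bigl(\eps^{-N}\int_{\Oe\cap(x+\eps Y)}\rho\,|u_\eps-u_0|^2\Bigr)^{1/2}\le C\eps|\log\eps|.
\]
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $N\ge2$, $T_0=\Gamma_2=\emptyset$, $b=w_i=1$, $A_0=0$, $u^{\rm in}=0$, and
\[
A(y,\xi)=\xi+\tfrac12\cos(2\pi y_2)\,\xi_1e_1,\qquad \varphi(x,t)=tx_1.
\]
For every positive function $\omega$ with $\omega(0+)=0$ there are a bounded $C^\infty$ domain $\Om$ and $f\in C^\infty(\overline Q)$ such that $u_0\in C^\infty(\overline Q)$ and
\[
\limsup_{\eps\to0}\frac{\|u_\eps-u_0\|_{L^1(Q)}}{\omega(\eps)\,\eps|\log\eps|}=\infty.
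\]
\end{maintheorem}

\begin{maintheorem}\label{C}
In the Neumann case, under $(H_1)$--$(H_7)$, $\|u_\eps-u_0\|_{L^2(\Qe)}\le C\eps$ for $\eps<\eps_0$.
\end{maintheorem}

The order in Theorem~\ref{C} is that of the corrector $\eps\pi^\eps$. The function $u_0$ constructed for Theorem~\ref{B} also solves the effective Neumann problem, so the logarithm is caused by the constraint alone.

The main step concerns the solution $z$ of the microscopic equation whose boundary flux is that of $u_0$. We show that local averages of $z$ solve the effective equation up to a residual, which is controlled by lattice differences of $Dz$. Periodicity and Caccioppoli's inequality bound this residual in terms of the error itself, with a small factor. An induction on scales then shows that the averaged error is $O(\eps)$ in BMO, hence $O(\eps|\log\eps|)$ pointwise. Since $b$ may vanish, local boundedness of solutions is not available, but the microscopic error has exponential tails. This suffices to compare $z$ with $u_\eps$ through a convex function of the pair.

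Several tools are borrowed. Lattice differences were used for Liouville theorems by Moser and Struwe \cite{MS}. Induction on scales in homogenization goes back to Avellaneda and Lin \cite{AL}. We treat averages as approximate effective solutions in the spirit of \cite{AK}, and linearize in the spirit of \cite{AFK}. We also use Widman's hole filling \cite{Widman}, Stampacchia's truncations, and the exponential time regularization of \cite{Lions,Landes}.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects local inequalities and a linear estimate. Section~\ref{sec:aux} introduces $z$ and its averaged equation, and Section~\ref{sec:scales} carries out the induction. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{sec:sig}, and Theorem~\ref{B} in Section~\ref{sec:lower}.

\section{Functional framework and averaging tools}\label{sec:tools}

\subsection{Notation}

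Constants $c,C$ may depend on the data and on $u_0$, but not on $\eps$, which is small, nor on centres and radii of balls. We give $\Om\times(-\infty,T)$ the metric $|X-X'|=\max(|x-x'|,|t-t'|^{1/2})$, for which Lebesgue measure is doubling. Its balls are denoted by $Q_r(X)$, and the balls of $\Om$ by $B_r(x)$. Balls in one formula are concentric. Radii are bounded by a constant, except in BMO-type suprema. Put
\[
d(X)=\min\bigl(\dist(x,\partial\Om),|t|^{1/2}\bigr),\qquad\text{so that}\qquad |Q_r\cap\{d<\sigma r\}|\le C\sigma|Q_r|.
\]
We use the normalized quantities
\[
\|v\|_{p,D}=\Bigl(|D|^{-1}\int_D|v|^p\Bigr)^{1/p},\qquad \osc_p(v;D)=\inf_{c\in\R}\|v-c\|_{p,D},
\]
and omit $p$ when $p=2$. For functions defined on $\Oe$, integrals exclude the holes, gradients are measured by $|\cdot|_w$ and fluxes by $|\cdot|_*$. Note that $|\xi|_w\le C|\xi|\le C|\xi|_*$.

The space $V_\eps$ contains $H^1(\Oe)$ and is stable under Lipschitz multipliers and continuous piecewise affine compositions. Since $\rho$ does not depend on time, mollification in time justifies the chain rule for functions $v\in L^2(V_\eps)$ with $\partial_t(\rho v)\in L^2(V_\eps')$; see \cite[Section~III.6]{Showalter}.

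\subsection{Storage-weighted averages}

Let $\eta(x)=(n_0\eps)^{-N}\prod_i(1-|x_i|/(n_0\eps))_+$, where $n_0=n_0(N)$ is a large integer. The Fourier transform of $\eta$ has double zeros at the nonzero points of the dual lattice. Hence, for every $\eps$-periodic $\psi$,
\begin{equation}\label{exact}
\eta*\psi\ \text{ is the mean of }\psi,\qquad (x_i\eta)*\psi=0.
\end{equation}
For $x,x'\in\overline\Om$ put $\hat\eta(x,x')=\eta(x-x')/\int_\Om\eta(\cdot-x')$ and
\[
m(x)=\int_\Om\hat\eta(x,\cdot)\rho,\qquad \cS v(x)=\frac1{m(x)}\int_\Om\hat\eta(x,\cdot)\rho v,\qquad \phi^\sharp(x')=\int_\Om\hat\eta(\cdot,x')\phi.
\]
Both $\cS$ and $\sharp$ preserve constants, and $\int_\Om m\,\phi\,\cS v=\int_\Om\rho\,\phi^\sharp v$. Every $B_{n_0\eps/2}(x)$ contains a complete cell, so $c\le m\le C$. At distance greater than $C\eps$ from $\partial\Om$, \eqref{exact} shows that $m=\bar b$, that $\cS$ preserves affine functions, and that it maps periodic functions to constants.

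\begin{lemma}
For $v\in V_\eps$ and $\Lambda\ge1$,
\begin{gather}
\eps|D\cS v(x)|+\|v-\cS v(x)\|_{B_{\Lambda\eps}(x)}\le C_\Lambda\eps\|Dv\|_{B_{C_\Lambda\eps}(x)},\label{P}\\
\int_{\Oe}v^2\le C\int_{\Oe}\rho v^2+C\eps^2\int_{\Oe}|Dv|_w^2.\label{detect}
\end{gather}
If $v$ vanishes outside $B_r$ and $r\ge\eps$, then
\begin{equation}\label{trace}
\int_{\partial\Om}|v|\le Cr^N\bigl(\|Dv\|_{B_r}+r^{-1}\|v\|_{B_r}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $q=2s/(s+1)>2N/(N+2)$. By H\"older's inequality and periodicity, the unweighted $L^q$ mean of $Dv$ on a ball of radius $r\ge\eps$ is at most $C\|Dv\|_{B_r}$. Extend $v$ into the holes cell by cell, with control of the $L^q$ norm of the gradient on each cell \cite[Lemma~2.2]{DKT}. The $W^{1,1}$ trace inequality gives \eqref{trace}. The Sobolev--Poincar\'e inequality gives $\osc(v;B_{\Lambda\eps})\le C_\Lambda\eps\|Dv\|_{B_{C_\Lambda\eps}}$. The kernel of $\cS$ has integral one, size $O(\eps^{-N})$ and Lipschitz constant $O(\eps^{-N-1})$ in $x$, so \eqref{P} follows. Integrating the square of \eqref{P} and using $(\cS v)^2\le\cS(v^2)$ gives \eqref{detect}.
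\end{proof}

We call $v$ a \emph{$\mu$-solution} in a ball of radius $r$ if, for test functions supported there,
\begin{equation}\label{balance}
\langle\partial_t(\rho v),\phi\rangle+\int_{\Oe}J\cdot D\phi=\int_{\Oe}\hat f\phi+\int_{\partial\Om}p\,\phi,
\end{equation}
where $J\cdot Dv\ge c|Dv|_w^2-C\mu^2$, $|J|_*\le C(|Dv|_w+\mu)$ and $r|\hat f|+|p|\le C\mu$.

\begin{lemma}
Let $v$ be a $\mu$-solution in $Q_{2r}$, $r\ge\eps$. Then
\begin{equation}\label{Cac}
\|Dv\|_{Q_r}\le C\bigl(r^{-1}\osc(v;Q_{2r})+\mu\bigr).
\end{equation}
If $X=(x,t)$ and $Q_{C_\Lambda\eps}(X)\subset Q_{2r}$, then
\begin{gather}
\eps|\partial_t\cS v(X)|\le C\bigl(\|Dv(t)\|_{B_{C\eps}(x)}+\mu\bigr)\quad\text{a.e.},\label{dt}\\
\osc(v;Q_{\Lambda\eps}(X))\le C_\Lambda\eps\bigl(\|Dv\|_{Q_{C_\Lambda\eps}(X)}+\mu\bigr).\label{PP}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Cac}, test with $\chi^2(v-c)$, where $\chi$ is a cutoff at scale $r$. The cutoff terms require only upper bounds on $b$ and $w_i$. The boundary term is handled by \eqref{trace} and Young's inequality. Testing with $\hat\eta(x,\cdot)/m(x)$ gives \eqref{dt}, which together with \eqref{P} gives \eqref{PP}.
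\end{proof}

\subsection{The effective flux}

Subtract two cell equations and test with the difference of the correctors. The time term vanishes by periodicity. With $(H_3)$ and the inequality
$|\xi|^2+\int_{Y^*}\pi^2\le C\int_{Y^*}|\xi+D\pi|_w^2$ of \cite[Lemma~2.4]{DKT}, we obtain
\begin{equation}\label{Abar}
\begin{gathered}
(\bar A(u,\xi)-\bar A(u,\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^2,\\
|\bar A(u,\xi)-\bar A(u',\xi')|\le C(|u-u'|+|\xi-\xi'|).
\end{gathered}
\end{equation}
The same computation shows that $(u,\xi)\mapsto(\pi,D\pi)$ is Lipschitz for the weighted $L^2$ norms.

\begin{remark}[Sufficient conditions for $(H_6)$]\label{rem:H6}
Suppose that $D_\xi A$, as an operator from $|\cdot|_w$ to $|\cdot|_*$, is H\"older in $(u,\xi)$ uniformly in $(y,\tau)$. Suppose also that Meyers' estimate holds in the cell: for linear fluxes $L\xi$ obeying $(H_3)$ and $|\xi|\le1$, the functions $|\xi+D\pi|_w$ are bounded in some $L^p$, $p>2$. By the energy estimate and H\"older's inequality, the effective matrix $\bar L$ is then a H\"older function of $L$ for the $L^1$ distance. Moreover $\bar A(u,\xi')-\bar A(u,\xi)=\bar L(\xi'-\xi)$, where $L$ is the mean of $D_\xi A$ on the segment between the two corrected gradients. This gives $(H_6)$.

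Meyers' estimate follows from Gehring's lemma when $b$ and the weights are bounded below, as in \cite{GiS}. If $A$ and $F$ do not depend on $\tau$, only elliptic cell problems occur and $b$ may be arbitrary. In that case, by the Sobolev--Poincar\'e inequality of \cite{FKS}, the weights may be comparable to one Muckenhoupt $A_2$ weight that is bounded below near $S$. This covers the nonlinear, doubly degenerate example of \cite[Remark~2.8]{DKT} with $\tau$-independent data.
\end{remark}

\subsection{A linear estimate}

The next lemma uses only that $m$ is independent of $t$ and that $c\le m\le C$.

\begin{lemma}\label{lem:linear}
Let $M(X)$ be a bounded, uniformly elliptic, H\"older continuous matrix. Let $W\in L^2(H^1)$ and $\cF,R_0\in L^2$ vanish for $t<0$ and satisfy
\[
m\,\partial_tW-\Div(MDW+\cF)=R_0
\]
with the natural boundary condition. Let $\ell\le1$. If $r\|\cF\|_{1,Q_r}+r^2\|R_0\|_{1,Q_r}\le\Lambda$ on all balls with $\ell\le r\le1$, then $\osc_1(W;Q_r)\le C\Lambda$ on all balls with $r\ge\ell/2$.
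\end{lemma}

\begin{proof}
We first show that a solution $\phi$ of the homogeneous problem in $Q_r$, with $r\le r_0$ small, satisfies
\begin{equation}\label{Lip}
\sup_{Q_{r/2}}|D\phi|\le Cr^{-1}\osc_1(\phi;Q_r),\qquad \osc_1(\phi;Q_{\theta r})\le C\theta\osc_1(\phi;Q_r).
\end{equation}
Caccioppoli's inequality, the parabolic Poincar\'e inequality and Moser's local $L^1$--$L^\infty$ bound are proved as for $m=1$. It therefore suffices to bound $D\phi$ locally by its $L^2$ mean. We may flatten the boundary, absorbing the Jacobian into $m$.

Let first $M$ be constant and $r=1$. After mollification in time, $\phi_t$ is also a solution, so $\|\chi^2D\phi_t\|_{L^2}\le C\|\chi\phi_t\|_{L^2}$ for a cutoff $\chi$. Testing the equation of $\phi$ with $\chi^2\phi_t$ then gives $\|\chi\phi_t\|_{L^2}\le C\|D\phi\|_{Q_1}$. Repeating this and using Moser's bound, we see that $\phi_t$ and $\phi_{tt}$ are locally bounded by $C\|D\phi\|_{Q_1}$. At each time, $\phi$ and $\phi_t$ thus solve elliptic conormal problems with constant coefficients and bounded right-hand sides. By the $W^{2,p}$ estimates, $[D\phi]_{C^{1/2}(Q_{1/2})}\le C\|D\phi-\xi\|_{Q_1}$ for every admissible $\xi$. Here all $\xi\in\R^N$ are admissible for a ball not meeting the boundary, and those with $M\xi\cdot\nu=0$ for a ball centred on it.

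For variable $M$, with H\"older exponent $\beta'$, freeze $M$ at the centre and put $e(r)=\inf\|D\phi-\xi\|_{Q_r}$, the infimum being over admissible $\xi$. Compare $\phi$ with the frozen solution having the same values on the part of the parabolic boundary outside $\partial\Om$. The energy estimate gives, for a small fixed $\theta$,
\[
e(\theta r)\le\tfrac12e(r)+Cr^{\beta'}\|D\phi\|_{Q_r}.
\]
Summing over the radii $\theta^jr$ and absorbing yields $\|D\phi\|_{Q_{r'}}\le C\|D\phi\|_{Q_r}$ for $r'<r\le r_0$. The two kinds of balls together give \eqref{Lip}.

By the maximum principle and \eqref{Lip}, a solution of the adjoint problem with $|\phi(t)|\le1$ satisfies $|\phi(t')|\le1$ and $|D\phi(t')|\le C(t-t')^{-1/2}$ for $0<t'<t$. By duality,
\begin{equation}\label{dual}
\|W(t)\|_{L^1(\Om)}\le C\int_0^t\bigl((t-t')^{-1/2}\|\cF(t')\|_{L^1(\Om)}+\|R_0(t')\|_{L^1(\Om)}\bigr)dt'.
\end{equation}
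Hence $\|W\|_{L^1(Q)}\le C\Lambda$, which settles radii bounded below. For $\ell\le r\le r_0$, let $W_1$ be the solution with data $\cF\mathbf 1_{Q_r}$ and $R_0\mathbf 1_{Q_r}$. By \eqref{dual}, $\|W_1\|_{1,Q_r}\le C\Lambda$. Applying \eqref{Lip} to $W-W_1$ gives
$\osc_1(W;Q_{\theta r})\le\frac12\osc_1(W;Q_r)+C\Lambda$ for a small fixed $\theta$. Iteration completes the proof.
\end{proof}

\section{The auxiliary Neumann problem and its averaged equation}\label{sec:aux}

\subsection{The boundary flux}

Put $J_0=\bar A(u_0,Du_0)$, $f_0=|Y^*|f-\bar A_0(u_0)$ and $p_0=\nu\cdot J_0$. By $(H_7)$ and interpolation, $Du_0$ is H\"older in $(x,t)$. In particular the effective boundary conditions hold pointwise. Elements of $V_\eps$ need not have square integrable traces, so we first move $p_0$ to a part of the boundary where they do.

Partition each component of $\partial\Om$ into Borel sets $\Delta_j$ of diameter at most $C\eps$ and measure at least $c\eps^{N-1}$.

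\begin{lemma}
There are $E_j\subset\Delta_j$ with $|E_j|\ge\frac12|\Delta_j|$ such that $E=\bigcup E_j$ satisfies
\begin{equation}\label{traceE}
\eps\int_Ev^2\le C\int_{\Oe}\bigl(v^2+\eps^2|Dv|_w^2\bigr)\qquad\forall\,v\in V_\eps.
\end{equation}
\end{lemma}

\begin{proof}
We use Maurey's factorization theorem \cite{Maurey}, \cite[Section~III.H]{Woj}. If $\mathcal T$ is a bounded operator from a Hilbert space to $L^1$ of a probability space, there is a probability density $\vartheta$ such that $\int|\mathcal Tv|^2/\vartheta\le C\|\mathcal T\|^2\|v\|^2$ for all $v$, with $C$ universal and $0/0=0$.

Normalize the measure on $\Delta_j$ and centre $B_{C\eps}$ on $\Delta_j$. By \eqref{trace} and a cutoff, the trace into $L^1(\Delta_j)$ is bounded for the Hilbert seminorm $(\|v\|_{B_{C\eps}}^2+\eps^2\|Dv\|_{B_{C\eps}}^2)^{1/2}$. Take $E_j=\{\vartheta\le2\}$ and sum over $j$.
\end{proof}

On $\Delta_j$ define $p_\eps(\cdot,t)=|E_j|^{-1}\mathbf 1_{E_j}\int_{\Delta_j}p_0(\cdot,t)$. Then $|p_\eps|\le C$. Since $\varphi-u_0$ is Lipschitz and vanishes where $p_0\ne0$,
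\begin{equation}\label{sign}
p_\eps\le0\ \text{ on }\Gamma_1,\qquad \varphi-u_0\le C\eps\ \text{ on }\Gamma_1\cap\{p_\eps\ne0\}.
\end{equation}
In the Neumann case $p_\eps=0$.

Let $z\in L^2(0,T;V_\eps)$ solve \eqref{balance} for all $\phi\in V_\eps$, with
\[
J=a^\eps(u_0,Dz),\qquad \hat f=f_\eps:=f-A_0^\eps(u_0),\qquad p=p_\eps,\qquad \rho z(0)=\rho u^{\rm in}.
\]
The state is frozen at $u_0$, so the operator is monotone. By \eqref{detect} it is coercive after addition of the mass term, and $z$ exists by \cite[Section~III.6]{Showalter}. From now on $J$ denotes the flux of $z$. We extend $J$ and $f_\eps$ by zero to the holes. For $t<0$ we set $z=u_0=u^{\rm in}$ and let $J,J_0,f_\eps,f_0,p_\eps,p_0$ vanish. Put
\[
h=z-u_0.
\]
Both $z$ and $h$ are $1$-solutions in every ball. Testing with $h$ and using \eqref{detect}, \eqref{trace} and Gronwall's lemma gives
\begin{equation}\label{energy}
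\int_{\Qe}|Dz|_w^2\le C.
\end{equation}

\subsection{The averaged equation}

Write $[v](t)=\eps^{-2}\int_{t-\eps^2}^tv$ and $\zeta_\eps(t)=\min(1,(1-t/\eps^2)_+)$. Define
\[
U=[\cS z],\qquad W=U-[u_0]-\zeta_\eps\,(\cS u^{\rm in}-u^{\rm in}),\qquad \cG(X)=1+\|Dz\|_{Q_{\Lambda_0\eps}(X)},
\]
where $\Lambda_0$ is a large fixed constant. Thus $W$ is the averaged error, and $W=0$ for $t\le0$. For each $\eps$, $\cG$ is bounded. For $r\ge\eps$, Fubini's theorem gives $\|Dz\|_{Q_r}\le C\|\cG\|_{Q_{Cr}}$ and $\|\cG\|_{Q_r}\le C+C\|Dz\|_{Q_{Cr}}$. By \eqref{P} and \eqref{dt},
\begin{equation}\label{point}
|DW|+\eps|\partial_tW|+\eps^{-1}|\cS h-W|\le C\cG,\qquad \|h-W\|_{Q_r}\le C\eps\|\cG\|_{Q_{Cr}}.
\end{equation}

\begin{lemma}\label{lem:avg}
There are $\cJ$ and $R_0$, vanishing for $t<0$, such that
\begin{equation}\label{Weq}
m\,\partial_tW-\Div\cJ=R_0
\end{equation}
with the natural boundary condition. They satisfy $|\cJ|\le C\cG$, $\cJ=\eta*[J]-[J_0]$ on $\{d>C\eps\}$, and
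\begin{equation}\label{R0}
|R_0|\le C\bigl(\eps+\mathbf 1_{\{d\le C\eps\}}+\eps^{-1}\mathbf 1_{\{0<t<\eps^2\}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Test the time-averaged equations of $z$ and $u_0$ with $\phi^\sharp$ and $\phi\in H^1(\Om)$, respectively. We find
\[
\int_\Om m\,\partial_tW\phi=\int_\Om\bigl([J_0]\cdot D\phi-[J]\cdot D\phi^\sharp+R_0\phi\bigr)+\int_{\partial\Om}\bigl([p_\eps]\phi^\sharp-[p_0]\phi\bigr),
\]
where
\[
R_0(x,t)=\int_\Om\hat\eta(x,\cdot)[f_\eps]-[f_0]+(\bar b-m)\partial_t[u_0]-m\zeta_\eps'(\cS u^{\rm in}-u^{\rm in}).
\]
Since $f$ and $u_0$ are Lipschitz, \eqref{exact} gives \eqref{R0}.

Let $J'$ be the restriction of $[J]$ to the points at distance greater than $n_0\sqrt N\eps$ from $\partial\Om$. Then $\int J'\cdot D\phi^\sharp=\int(\eta*J')\cdot D\phi$. For $[J]-J'$ we use $|D\phi^\sharp(x)|\le C\|D\phi\|_{1,B_{C\eps}(x)}$, which follows from Poincar\'e's inequality. On $\Delta_j$ the functions $p_\eps$ and $p_0$ have the same integral. We may therefore subtract a constant from $\phi$ there, and the contribution of $\Delta_j$ is at most $C\int_{B_{C\eps}}|D\phi|$.

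After integration in time, these two remaining terms are bounded by $C\int_{Q\cap\{d\le C\eps\}}\cG|D\phi|$. By the Hahn--Banach theorem, their sum is the pairing of $D\phi$ with a field bounded by $C\cG\mathbf 1_{\{d\le C\eps\}}$.
\end{proof}

\subsection{The residual}

Define $R$ by
\begin{equation}\label{Rdef}
\cJ=\bar A(u_0,Du_0+DW)-\bar A(u_0,Du_0)+R.
\end{equation}
Then $|R|\le C\cG$, and $R=0$ for $t<0$. To do better away from the boundary we use the lattice differences
\[
\delta_0v=v(x,t)-v(x,t-\eps^2),\qquad \delta_iv=v(x+\eps e_i,t)-v(x,t)\quad(1\le i\le N),
\]
and the corrected affine functions $\Pi_{X,\xi}=\xi\cdot x+\eps\,\pi(u_0(X),\xi)^\eps$. In a ball $Q_r(X)\subset\{t>0,\ d>C\eps\}$, periodicity, $(H_3)$, and the Lipschitz continuity of $f$ and $u_0$ show that
\begin{equation}\label{sols}
\delta_iz\text{ is an $\eps$-solution},\qquad z-\Pi_{X,\xi}\text{ is an $r$-solution},
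\end{equation}
with constants independent of $\xi$.

\begin{lemma}\label{lem:rigid}
If $X=(x_0,t_0)$, $t_0>0$ and $d(X)\ge C\eps$, then
\[
\bigl|\eta*[J]-\bar A(u_0,DU)\bigr|(X)\le C\eps+C\sum_{i=0}^N\|D\delta_iz\|_{Q_{C\eps}(X)}.
\]
\end{lemma}

\begin{proof}
The left side involves only earlier times, so we may take $T=t_0$. Let $\Lambda$ be large, to be fixed, and put $\cE=\eps+\sum_i\|D\delta_iz\|_{Q_{C_\Lambda\eps}}$. In this proof $C$ does not depend on $\Lambda$. By \eqref{sols} and \eqref{PP} there are numbers $\xi_0,\dots,\xi_N$ with
\[
\|\delta_iz-\eps\xi_i\|_{Q_{4\Lambda\eps}}\le C_\Lambda\eps\cE.
\]

We claim that $|\xi_0|\le C_\Lambda\cE$. The equation of $z$ gives
\[
\bar b\,\cS\delta_0z=\eps^2\bigl(\Div(\eta*[J])+\eta*[f_\eps]\bigr).
\]
Since $\sum_{n\in\mathbb Z}\partial_i\eta(\cdot-n\eps e_i)=0$, we can write $\eps\partial_i\eta=\delta_i\eta_i$, where $|\eta_i|\le C\eps^{-N}$ and $\eta_i$ is supported in $\{|x|\le C\eps\}$. Moving $\delta_i$ onto $J$ gives $|\cS\delta_0z|\le C_\Lambda\eps\cE$ on $Q_\eps$, and the claim follows.

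Let $\xi=(\xi_1,\dots,\xi_N)$ and $v=z-\Pi_{X,\xi}$. Then
\[
\eps^{-1}\|\delta_iv\|_{Q_{4\Lambda\eps}}+\|D\delta_iv\|_{Q_{4\Lambda\eps}}\le C_\Lambda\cE\qquad(0\le i\le N).
\]
Tile the balls by translates of $\mathcal C=(x_0+\eps Y)\times(t_0-\eps^2,t_0)$, and compare each tile with $\mathcal C$. For $1\le\lambda\le\Lambda$ this gives
\begin{gather*}
\osc(v;Q_{2\Lambda\eps})\le C\osc(v;\mathcal C)+C_\Lambda\eps\cE,\\
\|Dv\|_{Q_{\lambda\eps}}\le C\|Dv\|_{\mathcal C}+C_\Lambda\cE,\qquad \|Dv\|_{\mathcal C}\le C\|Dv\|_{Q_{\Lambda\eps}}+C_\Lambda\cE.
\end{gather*}
The second inequality and \eqref{PP}, on a fixed multiple of $Q_\eps$, give $\osc(v;\mathcal C)\le C\eps\|Dv\|_{\mathcal C}+C_\Lambda\eps\cE$. With \eqref{Cac} we obtain
\[
\|Dv\|_{\mathcal C}\le\frac C{\Lambda\eps}\osc(v;Q_{2\Lambda\eps})+C_\Lambda\cE\le\frac C\Lambda\|Dv\|_{\mathcal C}+C_\Lambda\cE.
\]
Fix $\Lambda$ large enough to absorb. Then $\|Dv\|_{Q_{\Lambda\eps}}=O(\cE)$. By \eqref{exact}, $(H_3)$ and \eqref{P}, at the point $X$ we have
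\[
\eta*[J]=\bar A(u_0,\xi)+O(\cE),\qquad DU=\xi+[D\cS v]=\xi+O(\cE).
\]
We conclude by \eqref{Abar}.
\end{proof}

Call $Q_r(X)$ \emph{interior} if $t>0$, $r\ge\eps$ and $d(X)\ge\Lambda_1r$. The constant $\Lambda_1\ge10$ is so large that the enlarged balls in the next proof lie where \eqref{sols} and Lemma~\ref{lem:rigid} apply.

\begin{proposition}
On every interior ball,
\begin{align}
\|R\|_{Q_r}&\le C\frac\eps r\|\cG\|_{Q_{Cr}},\label{R1}\\
\|R\|_{Q_r}&\le C\frac\eps{r^2}\bigl(\osc(W;Q_{Cr})+\eps\|\cG\|_{Q_{Cr}}\bigr)+C\eps r^{\alpha-1}.\label{R2}
\end{align}
\end{proposition}

\begin{proof}
For $0<t'<\eps^2$, the function $u_0-u_0(\cdot,\cdot-t')$ is $O(\eps^2)$. By \eqref{Abar} and Caccioppoli's inequality for \eqref{macro}, its gradient has $L^2$ mean $O(\eps^2/r)$ on $Q_r$. Hence $\|Du_0-[Du_0]\|_{Q_r}+\|J_0-[J_0]\|_{Q_r}\le C\eps$. Lemmas~\ref{lem:avg} and~\ref{lem:rigid}, followed by \eqref{Cac} for $\delta_iz$, give
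\[
\|R\|_{Q_r}\le C\eps+Cr^{-1}\sum_{i=0}^N\osc(\delta_iz;Q_{Cr}).
\]
If $v$ is a $\mu$-solution and all $\delta_i(z-v)$ are constant, then \eqref{PP} bounds the sum by $C\eps(\|Dv\|_{Q_{Cr}}+\mu)$. The choice $v=z$, $\mu=1$ proves \eqref{R1}.

For \eqref{R2} take $v=z-\Pi_{X,Du_0(X)}$ and $\mu=r$, and apply \eqref{Cac} to $v$. By $(H_7)$ and the $L^2$ bound on $\pi$,
\[
\osc(v;Q_{Cr})\le\osc(h;Q_{Cr})+Cr^{1+\alpha}+C\eps.
\]
Finally \eqref{point} replaces $h$ by $W$.
\end{proof}

\section{Induction on scales and uniform estimates}\label{sec:scales}

\begin{lemma}
Let $\mathcal D=|DW|+|R|$, $p\in\{1,2\}$, $0<\theta\le1$ and $\eps\le\theta r$. On every ball, with $C$ independent of $\theta$,
\begin{align}
\|DW\|_{Q_r}&\le C\bigl(r^{-1}\osc(W;Q_{2r})+\|R\|_{Q_{2r}}+(\eps/r)^{1/2}\bigr),\label{W1}\\
\osc_p(W;Q_r)&\le Cr\|\mathcal D\|_{p,Q_{Cr}}+C(\eps r)^{1/2},\label{W2}\\
\osc(W;Q_r)&\le C\theta r\|\mathcal D\|_{Q_{Cr}}+C(\eps r)^{1/2}+C_\theta\osc_1(W;Q_{2r}),\label{W3}\\
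\|\cG\|_{Q_r}&\le C\theta\|\cG\|_{Q_{Cr}}+C+C_\theta r^{-1}\osc_1(W;Q_{Cr}).\label{W4}
\end{align}
On interior balls, $(\eps/r)^{1/2}$ can be replaced by $\eps/r$ in \eqref{W1}.
\end{lemma}

\begin{proof}
By \eqref{R0}, the integral of $\|R_0(t)\|_{B_{2r}}$ over the time interval of $Q_{2r}$ is at most $C(\eps r)^{1/2}$, and at most $C\eps$ for an interior ball. By \eqref{Abar}, $\cJ\cdot DW\ge c|DW|^2-C|R|^2$ and $|\cJ|\le C\mathcal D$. Test \eqref{Weq} with $\chi^2(W-c)$ and absorb the $R_0$ term by $\sup_t\int m\chi^2(W-c)^2$. This gives \eqref{W1}.

Testing with a spatial cutoff $\chi$ bounds the variation in time of the $m\chi$-weighted mean of $W$. With Poincar\'e's inequality in space, this gives \eqref{W2}.

For \eqref{W3}, cover $Q_r$ with bounded overlap by balls of radius $\theta r$ and apply \eqref{W2} to each. The means of $W$ on these balls differ by at most $C_\theta\osc_1(W;Q_{2r})$.

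Finally, \eqref{Cac} for $h$ and \eqref{point} give
$\|\cG\|_{Q_r}\le C+Cr^{-1}\osc(W;Q_{Cr})+C(\eps/r)\|\cG\|_{Q_{Cr}}$. Since $\mathcal D\le C\cG$, \eqref{W3} yields \eqref{W4}.
\end{proof}

For $\eps\le\ell\le1$ define the finite quantities
\[
\cG_\ell=\sup_X\|\cG\|_{Q_\ell(X)},\qquad K(\ell)=\sup_X\,\sup_{r\ge\ell}\,\osc_1(W;Q_r(X)).
\]
By covering, $\|\cG\|_{Q_r}\le C\cG_\ell$ for $r\ge\ell$. The next lemma rests on the fact that energy cannot concentrate in the boundary layer.

\begin{lemma}\label{lem:small}
There is $\gamma\in(0,\frac12]$ such that $\|R\|_{Q_\ell}\le C(\eps/\ell)^\gamma\cG_\ell$ on every ball with $\eps\le\ell\le1$.
\end{lemma}

\begin{proof}
Let $X_0$ be the centre and $e(r)=\int_{\{d<r\}}\exp(-|X-X_0|/\ell)\,\cG^2\,dX$. Then $e(\infty)\le C\ell^{N+2}\cG_\ell^2$. Let $\eps/\theta\le r\le\ell$ and $0<\sigma<1$. By \eqref{W4}, \eqref{W2} with $p=1$, and $\cG\ge1$,
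\begin{align*}
\|\cG\|_{Q_r}&\le C\theta\|\cG\|_{Q_{Cr}}+C_\theta\|\cG\|_{1,Q_{Cr}}\\
&\le(C\theta+C_\theta\sigma^{1/2})\|\cG\|_{Q_{Cr}}+C_\theta\|\cG\mathbf 1_{\{d\ge\sigma r\}}\|_{Q_{Cr}}.
\end{align*}
Square this, and sum with the exponential weight over a maximal $r$-separated set of centres in $\{d<r\}$. The weight varies by a bounded factor on each ball. Choosing $\theta$ and then $\sigma$ small, we get
\[
e(\sigma r)\le e(r)\le\tfrac12e(Cr)+C'\bigl(e(Cr)-e(\sigma r)\bigr).
\]
Thus $e(\sigma r)\le\frac{C'+1/2}{C'+1}e(Cr)$. By iteration, $e(r)\le C(r/\ell)^{4\gamma}e(\infty)$ for all $r\ge\eps$ and some $\gamma\in(0,\frac12]$.

Now take $r=(\eps\ell)^{1/2}$. On $\{d<\Lambda_1r\}$ use $|R|\le C\cG$. Cover the rest of $Q_\ell\cap\{t>0\}$ by interior balls of radius $r$ and use \eqref{R1}. This gives $\|R\|_{Q_\ell}\le C((r/\ell)^{2\gamma}+\eps/r)\cG_\ell$.
\end{proof}

\begin{proposition}\label{prop:step}
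There are $L_0,C_*$ such that, if $L_0\eps\le\ell\le1$ and $K(\ell)\le\ell$, then $\cG_\ell\le C$ and
\[
K(\ell/2)\le C_*\ell\bigl((K(\ell)/\ell)^{1+\beta}+(\eps/\ell)^\gamma\bigr).
\]
\end{proposition}

\begin{proof}
Put $\kappa=K(\ell)/\ell+(\eps/\ell)^\gamma\le2$ and $\sigma=\kappa^{1+\beta}+(\eps/\ell)^\gamma$.

\emph{Step 1: balls of radius $\ell$.} Take the supremum over centres in \eqref{W4} with $r=\ell$, and absorb by fixing $\theta$ small. This is permitted if $L_0$ is large, and gives $\cG_\ell\le C$. Then apply Lemma~\ref{lem:small}, and absorb in the same way in \eqref{W1} combined with \eqref{W3}. With \eqref{W2}, we obtain on all balls
\begin{equation}\label{s1}
\|R\|_{Q_\ell}\le C(\eps/\ell)^\gamma,\qquad\|DW\|_{Q_\ell}\le C\kappa,\qquad\osc(W;Q_{2\ell})\le C\kappa\ell.
\end{equation}

\emph{Step 2: larger balls.} Let $W_\ell(X)$ be the mean of $W$ on $Q_\ell(X)$. Its BMO seminorm is at most $CK(\ell)$. By the John--Nirenberg inequality in doubling spaces \cite{CW}, its $L^2$ oscillation on every ball is at most $CK(\ell)$. By \eqref{s1}, $\|W-W_\ell\|_{Q_\varrho}\le C\kappa\ell$ for $\varrho\ge\ell$. Hence $\osc(W;Q_\varrho)\le C\kappa\ell$ for $\varrho\ge\ell$. On interior balls with $\ell\le\varrho\le1$, \eqref{R2} and \eqref{W1} now give
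\begin{equation}\label{s2}
\|R\|_{Q_\varrho}\le C\eps\ell\varrho^{-2}+C\eps\varrho^{\alpha-1},\qquad\|DW\|_{Q_\varrho}\le C\kappa\ell/\varrho.
\end{equation}

\emph{Step 3: linearization.} The matrix $M=D_\xi\bar A(u_0,Du_0)$ is elliptic and H\"older continuous. By $(H_6)$ and \eqref{Abar}, the field $\cF=\cJ-MDW$ satisfies $|\cF|\le|R|+C|DW|^{1+\beta}$. By \eqref{s1} and \eqref{s2},
\begin{equation}\label{s3}
\|\cF\|_{1,Q_\varrho}\le C\sigma(\ell/\varrho)^{1+\beta}+C\eps\varrho^{\alpha-1}
\end{equation}
if $\varrho=\ell$, or if the ball is interior and $\ell\le\varrho\le1$. Also $\cF=0$ for $t<0$.

Given $Q_r$ with $\ell\le r\le1$, put $\varrho(X)=\max(\ell,\min(r,d(X)/\Lambda_1))$. This function has Lipschitz constant at most $1/10$, so $Q_r$ is covered with bounded overlap by balls $Q_{\varrho(X)}(X)$. Each of them satisfies \eqref{s3}. For dyadic $\varrho$ between $\ell$ and $r$, the balls of radius comparable to $\varrho$ have total measure at most $C(\varrho/r)|Q_r|$. Therefore
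\[
r\|\cF\|_{1,Q_r}\le C\sum_{\ell\le\varrho=2^j\ell\le r}\bigl(\sigma\ell(\ell/\varrho)^\beta+\eps\varrho^\alpha\bigr)\le C(\sigma\ell+\eps)\le C\sigma\ell.
\]
By \eqref{R0}, $r^2\|R_0\|_{1,Q_r}\le C\eps$. Lemma~\ref{lem:linear} gives $K(\ell/2)\le C\sigma\ell$.
\end{proof}

\begin{theorem}\label{thm:z}
For small $\eps$ we have $\cG\le C$, $\|W\|_{\rm BMO}\le C\eps$, and
\[
\|h\|_{L^2(\Qe)}\le C\eps,\qquad\|\cS h\|_{L^\infty(Q)}\le C\eps|\log\eps|.
\]
\end{theorem}

\begin{proof}
Choose $\delta\le1$ with $C_*\delta^\beta\le\frac14$, and $L\ge L_0$ with $C_*L^{-\gamma}\le\delta/4$. By Proposition~\ref{prop:step}, $K(\ell)\le\delta\ell$ implies $K(\ell/2)\le\delta\ell/2$ whenever $L\eps\le\ell\le1$.

To start the induction, note that $\cG_1\le C$ by \eqref{energy}. Lemma~\ref{lem:small} gives $\|R\|_{L^2(Q)}\le C\eps^\gamma$, and \eqref{R0} gives $\|R_0\|_{L^1(0,T;L^2(\Om))}\le C\eps^{1/2}$. Testing \eqref{Weq} with $W$ yields $\|W\|_{L^2(Q)}\le C\eps^\gamma$. Hence $K(1)\le\delta$ for small $\eps$.

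We thus reach $\ell\in[L\eps,2L\eps]$ with $K(\ell)\le\delta\ell$ and $\cG_\ell\le C$. Since $\ell\le C\eps$, this gives $\cG\le C$ everywhere. By \eqref{point}, the oscillation of $W$ on balls of radius less than $\ell$ is also $O(\eps)$, so $\|W\|_{\rm BMO}\le C\eps$. As $W=0$ for $t<0$, the John--Nirenberg inequality gives $\|W\|_{L^2(Q)}\le C\eps$. Comparing the means on $O(|\log\eps|)$ concentric dyadic balls gives $|W|\le C\eps|\log\eps|$. By \eqref{point} these bounds pass to $h$ and $\cS h$.
\end{proof}

\section{The error in the Signorini problem}\label{sec:sig}

\subsection{Exponential tails}

\begin{lemma}\label{lem:tail}
For each $j\ge1$ there is $C_j\ge1$ such that, with $k=C_j\eps|\log\eps|$,
\[
\int_{\Qe\cap\{|h|>k/2\}}\bigl(1+|Dh|_w^2\bigr)+\int_0^T\!\!\int_E(|h|-k/2)_+\le C\eps^{2j}.
\]
\end{lemma}

\begin{proof}
Let $l>2\|\cS h\|_{L^\infty}$ and $v=\sgn(h)(|h|-l)_+$. Fix $(x,t)$, and let $\bar v$ and $\varsigma^2$ be the mean and the variance of $v(t)$ under the probability measure that defines $\cS$ at $x$. Suppose $\bar v>2\varsigma$. By Chebyshev's inequality, $v>0$ with probability at least $\frac34$. Now $h-v=l$ where $v>0$, and $h-v\ge-l$ everywhere. Hence $\cS h\ge\bar v+l/2$, a contradiction. By symmetry $|\bar v|\le2\varsigma$, and \eqref{P} gives $\|v\|_{B_\eps(x)}\le C\eps\|Dv\|_{B_{C\eps}(x)}$.

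Let $\mathfrak m$ be Lebesgue measure on $\Qe$ plus $\eps$ times surface measure on $E\times(0,T)$. With \eqref{traceE} we obtain
\begin{equation}\label{t1}
\int v^2\,d\mathfrak m\le C\eps^2\int_{\Qe}|Dv|_w^2.
\end{equation}
Put $\mathfrak m_l=\mathfrak m\{|h|>l\}$. Testing the equation of $h$ with $v$ and using \eqref{t1} gives
\[
\int_{\Qe}|Dv|_w^2\le C\mathfrak m_l+\frac C\eps\int|v|\,d\mathfrak m\le C\mathfrak m_l+C\mathfrak m_l^{1/2}\Bigl(\int_{\Qe}|Dv|_w^2\Bigr)^{1/2}.
\]
It follows that
\begin{equation}\label{t2}
\int_{\Qe}|Dv|_w^2+\frac1\eps\int|v|\,d\mathfrak m+\frac1{\eps^2}\int v^2\,d\mathfrak m\le C\mathfrak m_l.
\end{equation}
In particular $\mathfrak m_{l+\Lambda\eps}\le C\Lambda^{-2}\mathfrak m_l\le\frac12\mathfrak m_l$ for a fixed large $\Lambda$. By Theorem~\ref{thm:z} we may start at $l=C\eps|\log\eps|$. After $O(j|\log\eps|)$ steps we have $\mathfrak m_l\le\eps^{2j}$, and \eqref{t2} proves the lemma with $k=2l$.
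\end{proof}

\subsection{An inequality for the pair of solutions}

In the rest of this section,
\[
v=u_\eps-u_0,\quad J^u=a^\eps(u_\eps,Du_\eps),\quad f^u=f-A_0^\eps(u_\eps)-\rho\,\partial_tu_0,\quad f^z=f_\eps-\rho\,\partial_tu_0.
\]
The following lemma needs no time regularity of $u_\eps$.

\begin{lemma}\label{lem:pair}
Let $\Theta\in C^1(\R^2)$ have a piecewise affine gradient $(\Theta_1,\Theta_2)$, and let $\Theta$ and its gradient vanish at $0$. Outside the Neumann case, assume that $\Theta_1$ lies between $0$ and its first argument. Then, with all these functions evaluated at $(v,h)$, for a.e.\ $t$,
\begin{equation}\label{pair}
\int_{\Oe}\rho\,\Theta(t)\le\int_0^t\!\!\int_{\Oe}\mathcal I+\int_0^t\!\!\int_{\partial\Om}p_\eps\Theta_2,\qquad
\mathcal I=f^u\Theta_1+f^z\Theta_2-J^u\cdot D\Theta_1-J\cdot D\Theta_2.
\end{equation}
\end{lemma}

\begin{proof}
Choose a Lipschitz $\Phi$ on $\overline Q$ that vanishes at $t=0$ and on $\Gamma_2$, and equals $(\varphi-u_0)-(\varphi-u_0)(0)$ on $\Gamma_1$. In the Neumann case take $\Phi=0$. Put
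\[
v_\lambda(t)=\Phi(t)+\frac1\lambda\int_0^te^{-(t-t')/\lambda}(v-\Phi)(t')\,dt'.
\]
Then $v_\lambda\to v$ in $L^2(V_\eps)$ as $\lambda\to0$, and $v-v_\lambda=\lambda\partial_t(v_\lambda-\Phi)$. On $\Gamma_1$ both $v-\Phi$ and $0$ are at most $(\varphi-u_0)(0)$, so $u_0+v_\lambda\in\mathcal K_\eps$. Let $h_n$ be one-sided mollifications of $h$ in time, with $h_n(0)=0$. Let $\zeta\in C^1([0,T];[0,1])$ with $\zeta(T)=0$, and put
\[
\psi=\zeta\,\Theta_1(v_\lambda,h_n),\qquad\hat v=v_\lambda-\sigma\psi,\qquad0<\sigma\le1.
\]
When there is a constraint, $\hat v$ lies between $0$ and $v_\lambda$. Hence $u_0+\hat v$ is admissible in \eqref{VI}. Write $\mathcal L\phi=\int_{\Qe}(J^u\cdot D\phi-f^u\phi)$. Since $\psi(0)=\psi(T)=0$, \eqref{VI} becomes
\[
\sigma\int_{\Qe}\rho\,\psi\,\partial_tv_\lambda+\sigma\mathcal L\psi\le\mathcal L(v_\lambda-v)-\lambda\int_{\Qe}\rho\,(\partial_tv_\lambda-\sigma\partial_t\psi)(\partial_tv_\lambda-\partial_t\Phi).
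\]
Now $|\partial_t\psi|$ is at most $C|\partial_tv_\lambda|$ plus a function bounded in $L^2$ as $\lambda\to0$. Fix $\sigma$ with $C\sigma\le\frac12$. By Young's inequality, the upper limit of the right side as $\lambda\to0$ is at most $0$. On the left,
\[
\int_{\Qe}\rho\,\psi\,\partial_tv_\lambda=-\int_{\Qe}\rho\,\zeta'\,\Theta(v_\lambda,h_n)-\int_{\Qe}\rho\,\zeta\,\Theta_2(v_\lambda,h_n)\,\partial_th_n.
\]
Let $\lambda\to0$ and then $n\to\infty$. The functions $\Theta_i(v_\lambda,h_n)$ converge weakly in $L^2(V_\eps)$, and $\rho\,\partial_th_n\to\partial_t(\rho h)$ strongly in $L^2(V_\eps')$. We obtain
\[
-\int_{\Qe}\rho\,\zeta'\,\Theta\le\int_0^T\langle\partial_t(\rho h),\zeta\Theta_2\rangle-\mathcal L(\zeta\Theta_1).
\]
Insert the equation of $h$ and let $\zeta$ tend to $\mathbf 1_{[0,t]}$.
\end{proof}

For $\Theta=v^2/2$ we have $\mathcal I\le C(1+v^2)-c|Dv|_w^2$. By \eqref{detect} and Gronwall's lemma, for small $\eps$,
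\begin{equation}\label{venergy}
\int_{\Qe}(v^2+|Dv|_w^2)\le C,\qquad\text{and hence}\qquad\int_0^t\!\!\int_{\Oe}v^2\le C\int_0^t\!\!\int_{\Oe}\rho v^2+C\eps^2.
\end{equation}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $p_\eps=0$. Take $\Theta=(v-h)^2/2$. By $(H_3)$, $\mathcal I\le C(v^2+h^2)$. Theorem~\ref{thm:z}, \eqref{pair} and \eqref{venergy} give $\int\rho\,\Theta(t)\le C\int_0^t\int\rho\,\Theta+C\eps^2$. Gronwall's lemma and \eqref{venergy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $k$ from Lemma~\ref{lem:tail} with $j=N+2$. Let $\Theta^+$ be half the squared distance to the convex set
\[
\mathcal W=\{(v,h)\in\R^2:\ h\ge-k,\ v\le h+k\},
\]
and put $\Theta(v,h)=\Theta^+(v,h)+\Theta^+(-v,-h)$. Outside $\mathcal W$, with $h'=h+k$,
\[
\nabla\Theta^+=\begin{cases}(0,h')&\text{if }v\le0,\ h'\le0,\\ (v,h')&\text{if }0\le v\le-h',\\ \frac12(v-h')(1,-1)&\text{if }v\ge|h'|.\end{cases}
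\]
Thus $0\le\Theta_1^+\le v_+$ and $\Theta_2^+\le0$, and Lemma~\ref{lem:pair} applies. The function $\Theta$ is convex and equals $\frac14(|v-h|-k)_+^2$ when $|h|\le k$. Everywhere it dominates both this expression and $\frac12(|h|-k)_+^2$. Hence
\begin{equation}\label{coer}
(|v|-2k)_+^2\le C\Theta.
\end{equation}
Let $\iota=0$ if $A$ and $A_0$ do not depend on $u$, and $\iota=1$ otherwise. We estimate the right side of \eqref{pair} in three parts.

\begin{itemize}
\item[(a)] \emph{Boundary term.} Where $p_\eps<0$, the constraint and \eqref{sign} give $v\le C\eps\le k/2$. Then $(v,\max(h,-k/2))\in\mathcal W$, and
\[
p_\eps\Theta_2\le C|\Theta_2^+|\le C\dist((v,h),\mathcal W)\le C(|h|-k/2)_+.
\]
The case $p_\eps>0$ occurs only on $\Gamma_2$, where $v=0$, and is symmetric. Since $p_\eps$ is supported in $E$, Lemma~\ref{lem:tail} bounds the boundary term by $C\eps^{2j}$.

\item[(b)] \emph{The set $\{|h|\le k\}$.} Here $\Theta_2=-\Theta_1$ and $D\Theta_1=\frac12\mathbf 1_{\{|v-h|>k\}}D(u_\eps-z)$. By $(H_3)$, $(J^u-J)\cdot D(u_\eps-z)\ge-C\iota v^2$ and $|f^u-f^z|\le C\iota|v|$. Since $|\Theta_1|\le|v|$, we get $\mathcal I\le C\iota v^2$.

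\item[(c)] \emph{The set $\{|h|>k\}$.} The second derivatives of $\Theta$ are bounded independently of $k$, and $\Theta_{11}\ge0$. Also $J^u\cdot Dv\ge-C(1+\iota v^2)$. Therefore
\[
\mathcal I\le C\iota v^2+C\bigl(1+|v|+|h|+|Dv|_w+|Dh|_w\bigr)\bigl(1+|Dh|_w\bigr).
\]
The first factor of the product is bounded in $L^2(\Qe)$. By Lemma~\ref{lem:tail}, the second has $L^2$ norm at most $C\eps^j$ on this set.
\end{itemize}

With \eqref{coer} we conclude that
\[
\int_{\Oe}\rho\,(|v(t)|-2k)_+^2\le C\iota\int_0^t\!\!\int_{\Oe}v^2+C\eps^{N+2}.
\]
For $\iota=0$ this gives the estimate in each cell. In general, \eqref{venergy} turns it into $\int\rho v^2(t)\le C\int_0^t\int\rho v^2+Ck^2$. Gronwall's lemma and \eqref{venergy} give the first assertion.
\end{proof}

\section{Optimality of the logarithm}\label{sec:lower}

In the example, the boundary runs along the layers and repeatedly steps up and down by a quarter of a period. Each step creates a logarithmic peak or trough in the boundary layer. The peaks are narrow but have large capacity, so keeping them below the obstacle lowers the whole solution.

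\begin{proof}[Proof of Theorem~\ref{B}]
Put $\Xi(y)=\frac1{4\pi}\sin2\pi y$, so that $A^\eps\xi=\xi+\Xi'(x_2/\eps)\xi_1e_1$. The correctors vanish and $\bar A(\xi)=\xi$.

\emph{Step 1: the data.} Fix disjoint open intervals $I_j\subset(0,1)$, $j\ge1$, and functions $\chi_j,\tilde\chi_j\in C_c^\infty(I_j;[0,1])$ with $\chi_j\not\equiv0$ and $\tilde\chi_j=1$ on the support of $\chi_j$. Fix $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Fix $0\le\zeta\in C_c^\infty(0,T)$ with $\int t\zeta\,dt=1$.

For a rapidly decreasing sequence $(\eps_j)$, to be chosen, put
\[
\delta_j=\eps_j^{1/(100j)},\qquad H_j(x_1)=\tfrac14\tilde\chi_j(x_1)\,\vartheta\bigl(\delta_j^{-1}\sin(x_1/\delta_j)\bigr),\qquad H=\sum_j\eps_jH_j.
\]
Constants $c_j,C_j$ depend only on $j$ and the functions fixed above, and not on the sequence. Constants $C$ may depend on the sequence, but not on $j$. The notation $O(\cdot)$ allows a factor $CC_j$.

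We have $\eps_j\|H_j\|_{C^j}\le C_j\eps_j^{49/50}$, and we require this to be at most $2^{-j-2}$. Then $H\in C^\infty$ and $0\le H\le\frac14$. Let $\Om$ be a bounded smooth domain that coincides with $\{x_2>H(x_1)\}$ in $(-2,2)^N$. Choose $\bar u\in C^\infty(\overline\Om)$ with $\bar u=x_1$ and $\partial_\nu\bar u=0$ on $\partial\Om$. Then $u_0=t\bar u$ solves the effective Signorini problem with $f=\bar u-t\Delta\bar u$. The microscopic problem is a classical parabolic variational inequality, and it has a unique solution, with $\partial_tu_\eps\in L^2(Q)$ \cite[Chapter~I]{DL}.

\emph{Step 2: a priori bounds.} Let $v=u_\eps-u_0$, so that $v\le0$ on $\partial\Om$. By Theorem~\ref{A}, $\|v\|_{L^2(Q)}\le C\eps|\log\eps|$. Use $u_0$ as a comparison function, integrate by parts in $x_1$, and apply the trace inequality:
\[
\frac12\int_Q|Dv|^2\le-\int_Q\Xi'(x_2/\eps)\,\partial_1u_0\,\partial_1v\le C\|v\|_{L^2(Q)}^{1/2}\|v\|_{L^2(H^1)}^{1/2}.
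\]
Hence $V=\int_0^T\zeta v\,dt$ satisfies
\begin{equation}\label{V}
\|V\|_{L^2(\Om)}\le C\eps|\log\eps|,\qquad\|V\|_{H^1(\Om)}\le C\eps^{1/4},\qquad V\le0\text{ on }\partial\Om.
\end{equation}
The boundary flux of $u_\eps$ is nonpositive and that of $u_0$ is zero. Thus, for every smooth $\phi\ge0$,
\begin{equation}\label{sub}
\mathcal M:=\int_\Om\Xi'\Bigl(\frac{x_2}\eps\Bigr)\partial_1\bar u\,\partial_1\phi
\le\int_Q\zeta'v\phi-\int_\Om DV\cdot D\phi-\int_\Om\Xi'\Bigl(\frac{x_2}\eps\Bigr)\partial_1V\,\partial_1\phi.
\end{equation}

\emph{Step 3: the test function.} Let $\eps=\eps_j$, $\delta=\delta_j$ and $\chi=\chi_j(x_1)\chi_0(x_2)\cdots\chi_0(x_N)$. On $\{x_2\ge0\}$ define
\[
\mathsf q=(1-\delta)e^{(\mathrm ix_1-x_2)/\delta},\qquad P=\delta\log|1-\mathsf q|,\qquad\phi=\chi\,(1+x_2+P).
\]
The function $P$ is harmonic, $|P|\le\delta|\log\delta|\le1$, and $|D^nP|\le C\delta^{1-2n}$ for $1\le n\le3$. In particular $\phi\ge0$. Moreover
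\[
\partial_1P=\operatorname{Im}\frac{\mathsf q}{1-\mathsf q}=\frac{\operatorname{Im}\mathsf q}{|1-\mathsf q|^2},\qquad\partial_2P=\operatorname{Re}\frac{\mathsf q}{1-\mathsf q}\ge-\frac12.
\]
By Parseval's identity, the integral of $|DP|^2$ over $(-1,1)^N\cap\{x_2>0\}$ is at most $C\delta\sum_{n\ge1}(1-\delta)^{2n}/n\le C\delta|\log\delta|$. Hence $\|\Delta(\chi P)\|_{L^2(\Om)}=O(\delta^{1/3})$. On the support of $\chi$ we have $H=\eps H_j$ and $H'=O(\eps\delta^{-2})$.

\emph{Step 4: the right side of \eqref{sub}.} On the boundary,
\[
(1+H'^2)^{1/2}\partial_\nu\phi=H'\partial_1\phi-\chi(1+\partial_2P)\le O(\eps\delta^{-3}).
\]
Note that $\delta^{1/3}|\log\eps|\le C_j$ and $\delta^{-3}\eps^{1/4}\le1$. Green's formula and \eqref{V} therefore give
\[
-\int_\Om DV\cdot D\phi=\int_\Om V\Delta\phi+\int_{\partial\Om}|V|\,\partial_\nu\phi\le C_j\|v\|_{L^1(Q)}+O(\eps).
\]
For the last term of \eqref{sub}, let $\Psi=\eps\,\Xi(x_2/\eps)\partial_1\phi$. The field $\partial_2\Psi\,e_1-\partial_1\Psi\,e_2$ is divergence free. It differs from $\Xi'(x_2/\eps)\partial_1\phi\,e_1$ by $O(\eps\delta^{-3})$, and its normal component is bounded by $|H'\partial_2\Psi+\partial_1\Psi|=O(\eps\delta^{-3})$. That term is thus $O(\eps\delta^{-3}\|V\|_{H^1})=O(\eps)$. Altogether,
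\begin{equation}\label{up}
\mathcal M\le C_j\|v\|_{L^1(Q)}+O(\eps).
\end{equation}

\emph{Step 5: the left side of \eqref{sub}.} Let $x'$ denote the variables other than $x_2$. Two integrations by parts in $x_2$ give
\[
\mathcal M=-\eps\int\Xi(H_j)\,(\partial_1\bar u\,\partial_1\phi)\big|_{x_2=H}\,dx'+O(\eps^2\delta^{-5}).
\]
On the boundary, $\partial_1\bar u=(1+H'^2)^{-1}$ and $\partial_1\phi=(\chi\partial_1P)|_{x_2=0}+O(1)$. With $\theta=x_1/\delta$, it follows that
\[
\mathcal M=\eps\int\chi|_{x_2=0}\ \Xi(H_j)\,\frac{-(1-\delta)\sin\theta}{|1-(1-\delta)e^{\mathrm i\theta}|^2}\,dx'+O(\eps).
\]
The integrand is nonnegative, because $0\le H_j\le\frac14$ and $H_j=0$ where $\sin\theta\ge0$. If $\theta\equiv-\theta'$ modulo $2\pi$ with $2\delta\le\theta'\le1$, then $H_j=\frac14$ on the support of $\chi$, and the integrand is at least $c\chi/\theta'$ with $c$ universal. Once $\delta_j$ is small in terms of $\chi_j$, summation over the periods gives
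\[
\mathcal M\ge c_j\eps|\log\delta|-O(\eps).
\]

Since $|\log\delta|=|\log\eps|/(100j)$, this and \eqref{up} yield
\[
\|u_{\eps_j}-u_0\|_{L^1(Q)}\ge a_j\eps_j|\log\eps_j|-C\eps_j,
\]
where $a_j>0$ does not depend on the sequence and $C$ does not depend on $j$. We may therefore choose $\eps_j$ at the outset so that also $a_j|\log\eps_j|\ge j$ and $\omega(\eps_j)\le a_j/j$. For large $j$, the quotient in Theorem~\ref{B} is then at least $j/2$ at $\eps=\eps_j$.
\end{proof}

\end{document}
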